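\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
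\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of BCOV's Feynman rule]
{A short proof of BCOV's Feynman rule\\ for quintic $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chang, Guo and Li that the
Gromov--Witten potentials of the quintic $3$-fold obey the Feynman rule of
Bershadsky, Cecotti, Ooguri and Vafa. It covers every genus, all insertions and
every gauge, with the full degree bound. As in the original proof, the geometric
input is the pair of structure theorems of NMSP theory. The rule is deduced from
them by one induction and the string equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirror symmetry expresses the genus zero Gromov--Witten (GW) potential $F_0$ of
the quintic threefold $Q\subset\PP^4$ through hypergeometric series. This was
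predicted in \cite{CdGP} and proved in \cite{Gi96,LLY}. For $g\ge 2$,
Bershadsky, Cecotti, Ooguri and Vafa (BCOV) \cite{BCOV} predicted that $F_g$,
corrected by a sum over Feynman graphs built from lower genus potentials, becomes
a polynomial of bounded degree. Chang, Guo and Li proved this in \cite{CGL}. The
purpose of this paper is to give a much shorter proof of their result.

\begin{main}
The GW potentials of the quintic satisfy BCOV's Feynman rule in every genus.
\end{main}

The precise statement is Theorem~\ref{bcov}, and its general form is
Theorem~\ref{thmB}.

\subsection{Earlier work}

Yamaguchi and Yau \cite{YY} recast the predictions of \cite{BCOV} as finite
generation and differential equations for $F_g$. Using the moduli of
$N$-Mixed-Spin-P (NMSP) fields \cite{CGLL}, Chang, Guo and Li \cite{CGL21}
constructed an auxiliary theory, the $[0,1]$-theory, and proved two structure
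theorems for it. The first says that it is an $R$-matrix transform of the GW
theory of $Q$ and $N$ points. The second says that its correlators are
polynomials in the Novikov variable, of bounded degree. They deduced finite
generation in \cite{CGL21} and the Feynman rule in \cite{CGL}. Lei \cite{Lei}
carried the same argument over to three weighted hypersurfaces. Guo, Janda and
Ruan \cite{GJR} have a different approach, by logarithmic geometry, to finite
generation and the holomorphic anomaly equations.

The passage from the structure theorems to the Feynman rule in \cite{CGL,Lei} is
long. The $[0,1]$-theory is cut along bipartite graphs into a $[0]$-theory and a
$[1]$-theory. Each is enlarged by special insertions, and their degrees are
bounded by interlocking inductions. This needs a polynomiality theorem for the
$R$-matrix at the $N$ points, and a cancellation among explicitly computed
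leading coefficients. The outcome is an $A$-model Feynman rule, which is then
compared with BCOV's through two modified theories, a summation of loop graphs
and several operator identities.

\subsection{The Feynman rule}\label{s:rule}

Let $H$ be the hyperplane class of $Q$, let $\chi=-200$ be the Euler number, and
let $N_{g,d}$ be the GW invariants. Put
\[
F_g=\delta_{g,0}\tfrac56(\log\sQ)^3-\delta_{g,1}\tfrac{25}{12}\log\sQ
+\sum_d N_{g,d}\,\sQ^d ,
\]
where $d\ge1$ if $g\le 1$ and $d\ge0$ otherwise. The $I$-function is
\[
I=\sum_{d\ge0}q^d\,\frac{\prod_{k=1}^{5d}(5H+kz)}{\prod_{k=1}^d(H+kz)^5}
=\sum_{i=0}^3 I_i(q)H^iz^{-i}.
\]
We always substitute $\sQ=qe^{I_1/I_0}$. With $D=q\frac{d}{dq}$, set
\[
I_{11}=1+D\frac{I_1}{I_0},\quad A=\frac{DI_{11}}{I_{11}},\quad
B_k=\frac{D^kI_0}{I_0},\quad B=B_1,\quad Y=\frac1{1-5^5q},\quad X=1-Y .
\]
Thus $DX=-DY=XY$ and $5^5qY=-X$. We write $\QQ[X]_d$ for the polynomials of
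degree at most $d$; this space is zero if $d<0$. For $2g-2+m>0$ let
\[
P_{g,m}=(5Y)^{g-1}I_0^{2-2g}I_{11}^m\Bigl(\sQ\frac{d}{d\sQ}\Bigr)^mF_g ,
\]
and for $2g-2+m+n>0$ let
\[
P_{g,m,n}=\begin{cases}
P_{g,m}\prod_{k=0}^{n-1}(2g-2+m+k)&\text{if }2g-2+m>0,\\
(n-1)!\,\bigl(\frac{\chi}{24}-1\bigr)&\text{if }(g,m)=(1,0),\\
0&\text{if }g=0,\ m\le2 .
\end{cases}
\]

Let $\vp,\psi$ be two symbols, and let $E_{\vp\vp},E_{\vp\psi},E_{\psi\psi}$ be
the propagators given in \eqref{prop} below. The weight of a stable graph
$\Gamma$ is obtained by contracting the following tensors and dividing by
$|\mathrm{Aut}\,\Gamma|$:
\begin{itemize}
\item on each edge,
$E_{\vp\vp}\,\vp\otimes\vp+E_{\vp\psi}(\vp\otimes\psi+\psi\otimes\vp)
+E_{\psi\psi}\,\psi\otimes\psi$;
\item on each vertex of genus $h$, the symmetric form
$\vp^{\otimes m}\otimes\psi^{\otimes n}\mapsto P_{h,m,n}$.
\end{itemize}

\begin{theorem}\label{bcov}
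For $g\ge2$, the total weight of the stable graphs of genus $g$ without legs lies
in $\QQ[X]_{3g-3}$.
\end{theorem}

The graph with no edges has weight $P_{g,0}$, and the others involve only lower
genera. Hence $F_g$ is determined by $F_0,\dots,F_{g-1}$ and the numbers
$N_{g,d}$ with $d\le 3g-3$.

\subsection{The strategy}

We use the genus zero mirror theorem, the Givental group action \cite{Gi01,PPZ},
and the two structure theorems of \cite{CGL21}, recalled as Theorem~\ref{nmsp}.
These are also the starting point of \cite{CGL}, and we do not reprove them. No
result of \cite{CGL} is used. Nor do we use the polynomiality of the $R$-matrix
or the finite generation theorem of \cite{CGL21}.

There are three steps.
\begin{enumerate}
\item We divide the whole NMSP $R$-matrix by the matrix of propagators. In a
suitable frame, the $z^k$-coefficient of the quotient is a polynomial in
$w=Y^{1/N}$ of degree at most $(N+1)k$, for $k<N-3$. This is read off from the
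Picard--Fuchs equation. The pairing is constant in this frame, so the one
estimate controls every leg and every edge of the NMSP graph sum. A single
induction then bounds the $A$-model graph sums.
\item That bound is deliberately weak, since it allows fractional powers of $Y$.
This is why no constant of integration in the $R$-matrix has to be determined.
The $A$-model graph sums do not depend on $N$, so comparing two primes $N$
removes the fractional powers.
\item We compare the $A$-model rule with BCOV's on the Lie algebra, where the
comparison amounts to three derivatives of the string equation.
\end{enumerate}

The three theorems of \S\ref{s:main} are due to \cite{CGL}. So are the ideas of
factoring the propagator matrix out of the quintic block of the $R$-matrix and of
counting degrees graph by graph. An $R$-matrix factorization, for $N=1$, is also
the means by which Chang, Guo, You and Zhang \cite{CGYZ} transfer the conifold
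gap to the quintic. The recursion in Lemma~\ref{points} is of the kind used in
\cite{ZZ,CGL21}. Tu \cite{Tu} states the comparison of the two rules as an
intertwining property, as in Proposition~\ref{intertwine}, and obtains it by the
argument of \cite{CGL}. Our contribution is the route (1)--(3).

Section~\ref{s:main} contains the statements, and \S\ref{s:cohft} recalls the
group action. Steps (1) and (2) occupy \S\ref{s:R} and \S\ref{s:A}, and step (3)
is \S\ref{s:B}. In \S\ref{s:YY} we recover the Yamaguchi--Yau equations.

\section{The main theorems}\label{s:main}

\subsection{BCOV's rule with insertions, in any gauge}

A \emph{gauge} is a tuple $\cG=(c_0,c_1,c_2,c_3)$ with $c_0,c_1\in\QQ[X]_1$,
$c_2\in\QQ[X]_2$ and $c_3\in\QQ[X]_3$. Its propagators are\footnote{Our $c_0,c_1$
are $c_{1a},c_{1b}$ in \cite{CGL}. The sign of $c_2$ in $E_{\vp\psi}$ is that of
\cite{Lei}. It is the one that agrees with the term $-2c_2B$ and with the genus
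two formula of \cite{CGL}; the definition in the arXiv version of \cite{CGL}
prints $-c_2$.}
\begin{equation}\label{prop}
\begin{gathered}
E_\psi=B+c_0,\qquad E_{\vp\vp}=A+2B+c_1,\qquad E_{\vp\psi}=-B_2-c_1B+c_2,\\
E_{\psi\psi}=-B_3+(B-X)B_2-\tfrac25XB+c_1B^2-2c_2B+c_3 .
\end{gathered}
\end{equation}
BCOV's own choice is $(c_1,c_2,c_3)=(\frac35,-\frac2{25},-\frac4{125})$.

Let $f^{\bB}_{g,m,n}$ be the total weight, as in \S\ref{s:rule}, of the stable
graphs of genus $g$ with $m+n$ labelled legs, where the first $m$ legs carry
$\vp-E_\psi\psi$ and the last $n$ carry $\psi$.

\begin{thm}[BCOV's Feynman rule]\label{thmB}
For every gauge and $2g-2+m+n>0$,
\[ f^{\bB}_{g,m,n}\in\QQ[X]_{3g-3+m}. \]
\end{thm}

Theorem~\ref{bcov} is the case $m=n=0$.

\subsection{The $A$-model rule}

Consider the frame
\[
\vp_0=I_0,\qquad \vp_1=I_0I_{11}H,\qquad \vp_2=\frac{Y}{I_0I_{11}}H^2,\qquad
\vp_3=\frac{Y}{I_0}H^3 .
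\]
The pairing $\eta(u,v)=(5Y)^{-1}\int_Quv$ satisfies
$\eta(\vp_a,\vp_b)=\delta_{a+b,3}$. The classes
\[
\Omega^Q_{g,n}(v_1,\dots,v_n)=\frac{(5Y)^{g-1}}{I_0^{2g-2+n}}\sum_{d\ge0}\sQ^d\,
\mathrm{st}_*\Bigl(\prod_i\mathrm{ev}_i^*v_i\cap
[\Mbar_{g,n}(Q,d)]^{\mathrm{vir}}\Bigr)
\]
on $\Mbar_{g,n}$ form a cohomological field theory (CohFT) with pairing $\eta$
and unit $\vp_0$.

Define four endomorphisms, each vanishing on the basis vectors not listed:
\begin{equation}\label{ri}
\begin{aligned}
r_0&:\ \vp_1\mapsto z\vp_0,\quad \vp_3\mapsto z\vp_2; &\qquad
r_1&:\ \vp_2\mapsto z\vp_1;\\
r_2&:\ \vp_2\mapsto z^2\vp_0,\quad \vp_3\mapsto -z^2\vp_1; &
r_3&:\ \vp_3\mapsto -z^3\vp_0 .
\end{aligned}
\end{equation}
They satisfy $r_i(z)+r_i^*(-z)=0$, where $*$ denotes the adjoint. Also $r_0^2=0$,
and $r_ir_j=0$ for $i,j\ge1$. Put
\begin{equation}\label{cE}
\cE_1=A+2B,\qquad \cE_2=B\cE_1-B_2,\qquad \cE_3=B\cE_2-B_3-XB_2-\tfrac25XB,
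\end{equation}
and
\begin{equation}\label{RG}
R^{0}=e^{\cE_1r_1+\cE_2r_2+\cE_3r_3}\,e^{Br_0},\qquad
C=e^{c_0r_0}\,e^{c_1r_1+c_2r_2+c_3r_3},\qquad R^\cG=C\,R^0 .
\end{equation}
This is the propagator matrix of \cite{CGL}, written as a product. For
$\ba\in\{0,1,2,3\}^n$ and $\bb\in\mathbb Z_{\ge0}^n$, with sums $|\ba|$ and
$|\bb|$, let
\[
f^{\bA}_{g;\ba,\bb}=\int_{\Mbar_{g,n}}
(R^\cG.\Omega^Q)_{g,n}(\vp_{a_1},\dots,\vp_{a_n})\prod_i\psi_i^{b_i}
\ \in\ \QQ[[q]] .
\]
The action $R^\cG.\Omega^Q$ is the graph sum recalled in \S\ref{s:cohft}.

\begin{thm}[$A$-model Feynman rule]\label{thmA}
For every gauge and $2g-2+n>0$,
\[ f^{\bA}_{g;\ba,\bb}\in\QQ[X]_{3g-3+n-|\bb|}. \]
\end{thm}

\subsection{Comparison of the two rules}

Write $f^{\bA}_{g,m,n}$ for $f^{\bA}_{g;\ba,\bb}$ with $\ba=(1^m,0^n)$ and
$\bb=(0^m,1^n)$.

\begin{thm}\label{thmAB}
For every gauge and $2g-2+m+n>0$,
\[ f^{\bA}_{g,m,n}=f^{\bB}_{g,m,n}+\delta_{g,1}\delta_{m,0}\,(n-1)! . \]
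\end{thm}

Theorem~\ref{thmB} follows at once from Theorems~\ref{thmA} and~\ref{thmAB}.

\section{CohFTs and the $R$-matrix action}\label{s:cohft}

Let $\Omega$ be a CohFT over a $\QQ$-algebra, with pairing $\eta$ and flat unit
$\one$. Its correlators are
\[
\langle v_1\psi^{b_1},\dots,v_n\psi^{b_n}\rangle^\Omega_g
=\int_{\Mbar_{g,n}}\Omega_{g,n}(v_1,\dots,v_n)\prod_i\psi_i^{b_i}.
\]
Let $R(z)=1+O(z)$ be a series of endomorphisms which is symplectic, that is,
$R(z)^{-1}=R^*(-z)$. With $\eta^{-1}$ the bivector dual to $\eta$, put
\[
V_R(z,z')=\frac{\eta^{-1}-\bigl(R(z)^{-1}\otimes R(z')^{-1}\bigr)\eta^{-1}}{z+z'},
\qquad T_R(z)=z\bigl(\one-R(z)^{-1}\one\bigr).
\]
A correlator of $R.\Omega$ is a sum over stable graphs $\Gamma$, weighted by
$1/|\mathrm{Aut}\,\Gamma|$. One applies $R(\psi)^{-1}$ to the insertion at each
leg and puts $V_R(\psi,\psi')$ on each edge. At each vertex one takes the
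correlator of $\Omega$, with any number $k\ge0$ of extra insertions $T_R(\psi)$
and a factor $1/k!$. We call these extra insertions \emph{tails}.

By \cite[\S2]{PPZ}, this is a left group action on the CohFTs with pairing $\eta$
and unit $\one$. It is clear from the definition that the action respects direct
sums, and that it commutes with the rescaling
$(\Omega_{g,n},\eta)\mapsto(\kappa^{g-1}\Omega_{g,n},\kappa^{-1}\eta)$ by an
invertible scalar $\kappa$.

All our $R$-matrices are the identity on $H^3(Q)$ and preserve the even classes.
Odd classes therefore never occur on edges or tails, and we leave them out of the
notation.

Call a CohFT with the state space, pairing and unit of $\Omega^Q$ \emph{graded}
if
\[
\langle\vp_{a_1}\psi^{b_1},\dots,\vp_{a_n}\psi^{b_n}\rangle_g=0
\quad\text{unless}\quad|\ba|+|\bb|=n .
\]

\begin{lemma}\label{graded}
The CohFT $\Omega^Q$ is graded, and each $e^{sr_i}$ sends graded CohFTs to graded
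CohFTs.
\end{lemma}

\begin{proof}
The virtual dimension of $\Mbar_{g,n}(Q,d)$ is $n$. Set $\deg\vp_a=a$ and
$\deg z=1$. Then $e^{sr_i}$ has degree zero and fixes $\vp_0$. So legs keep their
degree, each edge has degree $2$, and there are no tails. Now add up the
conditions at the vertices.
\end{proof}

\section{The NMSP $[0,1]$-theory and its $R$-matrix}\label{s:R}

\subsection{The structure theorems}

We recall what we need from \cite{CGL21}; the numbering is that of its arXiv
version. Let $N\ge5$ be a prime, and set the equivariant parameter $t$ of
\cite{CGL21} equal to $-1$. The letter $\xi$ runs over the roots of $\xi^N=-1$.
The even part of the state space is
\[
\cH=\CC[p]/\bigl(p^4(p^N+1)\bigr)
=H^{\mathrm{ev}}(Q)\oplus\bigoplus_\xi\CC1_\xi,\qquad p|_Q=H,\quad p|_\xi=\xi .
\]
The summands are orthogonal for the pairing $(\ ,\ )$, which is the Poincar\'e
pairing on $Q$ and has $(1_\xi,1_\xi)=-5/(N\xi^3)$. Put
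\[
w=Y^{1/N}\in 1+q\QQ[[q]],\qquad \delta=p+zD,\qquad
\nabla=zD+\Bigl(I_{11}H\star\ \oplus\ \bigoplus_\xi\xi w^{-1}\Bigr),
\]
where $\star$ is the small quantum product of $Q$.

Let $S_Q$ be the adjoint of Givental's $S$-operator of $Q$ at the point
$(I_1/I_0)H$. Let $S_M$ be the same for the $\mathcal O(5)$-twisted equivariant
theory of $\PP^{N+4}$ at the origin, whose quantum product we denote by
$\star_M$. Both operators are $1+O(q)$, and their coefficients of $q^d$, $d>0$,
are rational in $z$ and vanish at $z=\infty$. The operator $S_Q$ has degree zero
for $\deg H=\deg z=1$. The quantum differential equations and the mirror theorem
\cite{Gi96,LLY}, \cite[\S1]{CGL21} read
\begin{equation}\label{mirror}
\delta\circ S_Q=S_Q\circ\nabla,\quad S_Q\vp_0=I,\qquad
\delta\circ S_M=S_M\circ(zD+p\,\star_M),\quad S_M1=I^M,
\end{equation}
where
\[
I^M=\sum_{d\ge0}q^d\,
\frac{\prod_{k=1}^{5d}(5p+kz)}{\prod_{k=1}^d(p+kz)^5\bigl((p+kz)^N+1\bigr)} .
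\]
The mirror theorem also gives the Yukawa coupling $P_{0,3}=1$. Equivalently,
$I_{11}H\star\vp_a=\vp_{a+1}$ for all $a$, where $\vp_a=0$ for $a>3$.

The NMSP $R$-matrix is defined by
\begin{equation}\label{defR}
R^*(z)=\Bigl(S_Q^{-1}\oplus\bigoplus_\xi e^{-\tau_\xi/z}\Delta_\xi(z)\Bigr)S_M ,
\end{equation}
with $S_M$ expanded at $z=0$. Here $\tau_\xi\in q\CC[[q]]$ is determined by
$\xi+D\tau_\xi=\xi w^{-1}$. The factor $\Delta_\xi(z)$ is an explicit series, of
which we need only that it lies in $1+z\CC[[z]]$.

We work in the frame
\begin{equation}\label{frame}
\ve_a=w^a\vp_a\quad(0\le a\le3),\qquad \ve_\xi=w^{(N+3)/2}1_\xi ,
\end{equation}
and put $\ve_j=0$ for integers $j>3$. Let $\kappa=5Yw^3$. In this frame the
pairing $\eta^\loc=\kappa^{-1}(\ ,\ )$ is \emph{constant}:
\[
\eta^\loc(\ve_a,\ve_b)=\delta_{a+b,3},\qquad
\eta^\loc(\ve_\xi,\ve_\xi)=-1/(N\xi^3).
\]
Define a CohFT with pairing $\eta^\loc$ and unit $\one=\ve_0+\sum_\xi\ve_\xi$ by
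\[
\Omega^\loc_{g,n}=w^{3g-3}\,\Omega^Q_{g,n}\oplus\bigoplus_\xi\omega^\xi_{g,n},
\qquad \omega^\xi_{g,n}(\ve_\xi,\dots,\ve_\xi)=(-N\xi^3)^{g-1}.
\]

\begin{theorem}[{\cite[Theorems 1, 2 and 5]{CGL21}}]\label{nmsp}
The series $R=R_0+R_1z+\cdots$ lies in $\mathrm{End}(\cH)[[q,z]]$ and is
symplectic. Let $2g-2+n>0$, and let $N$ be large with respect to $(g,n)$. The
classes $\Omega^{[0,1]}_{g,n}$ of the $[0,1]$-theory have the following
properties.
\begin{enumerate}
\item For $x_1,\dots,x_n\in\cH$,
\[
\kappa^{g-1}\Omega^{[0,1]}_{g,n}(x_1,\dots,x_n)
=\bigl((R_0^{-1}R).\Omega^\loc\bigr)_{g,n}(R_0^{-1}x_1,\dots,R_0^{-1}x_n).
\]
\item For $0\le a_i\le N+3$, the correlator
$\langle p^{a_1}\psi^{b_1},\dots,p^{a_n}\psi^{b_n}\rangle^{[0,1]}_g$ is a
polynomial in $q$ of degree at most $g-1+(3g-3+|\ba|)/N$.
\end{enumerate}
\end{theorem}

In \cite{CGL21}, part (1) is written as a graph sum with $R(\psi)^{-1}$ on the
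legs. Its vertices carry the factor $I_0^{-(2g-2+n)}$ at $Q$ and the factor
$w^{-(N+3)(2g-2+n)/2}(-N\xi^3/5)^{g-1}$ at $\xi$. We have only rescaled by
$\kappa$ and passed to the frame \eqref{frame}.

\subsection{The columns of $R^*$}

Put $\Phi=R^*1$, and let
\[
\cL(\delta)=\delta^4+X\sum_{i=1}^4s_iz^i\delta^{4-i},\qquad
(s_1,s_2,s_3,s_4)=\bigl(2,\tfrac75,\tfrac25,\tfrac{24}{625}\bigr).
\]
This is $Y$ times the Picard--Fuchs operator
$\delta^4-5^5q\prod_{k=1}^4(\delta+kz/5)$. Comparing consecutive coefficients of
$q$ gives $\cL(\delta)I=0$ and $(Y\delta^{N+4}+\cL(\delta))I^M=0$. The first
factor in \eqref{defR} conjugates $\delta$ into $\nabla$. Hence
\begin{equation}\label{PF}
\cL(\nabla)\vp_0=0,\qquad \bigl(Y\nabla^{N+4}+\cL(\nabla)\bigr)\Phi=0 .
\end{equation}

\begin{lemma}\label{columns}
We have $\Phi|_Q\equiv\vp_0 \pmod{z^{N-3}}$, and $R^*p^j=\nabla^j\Phi$ for
$0\le j<N$. There are constants $\gamma_{ik}$ such that, for $0\le i\le3$,
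\[
R^*\bigl(p^{N+i}+\gamma_{i0}\,q\,p^i\bigr)
=\nabla^{N+i}\Phi-q\sum_{k=1}^i\gamma_{ik}z^k\nabla^{i-k}\Phi .
\]
\end{lemma}

\begin{proof}
Expanded at $z=0$, the difference $I^M|_Q-I$ has only terms of degree at least
$N$ in $(H,z)$. So does its image $\Phi|_Q-\vp_0$ under $S_Q^{-1}$. As $H^4=0$,
the first claim follows.

By \eqref{mirror}, $\delta^jI^M=S_Me_j$ for some $e_j\in\cH[z][[q]]$, and then
$R^*e_j=\nabla^j\Phi$. To find $e_j$, expand at $z=\infty$. Since
$S_M=1+O(1/z)$, the vector $e_j$ is the only element of $\cH[z][[q]]$ with
$S_Me_j=\delta^jI^M+O(1/z)$. The coefficient of $q^d$ in $\delta^jI^M$ is
$O(z^{j-Nd})$. For $j<N$ this gives $e_j=p^j$ and $S_Mp^j=p^j+O(z^{j-N})$.

For $j=N+i$, only $d=0$ and $d=1$ contribute modulo $O(1/z)$. Modulo $O(1/z)$,
the coefficient of $q$ equals $(p+z)^{i-5}\prod_{k=1}^5(5p+kz)$. This is
homogeneous of degree $i$, so its polynomial part has the form
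$\sum_{k=0}^i\gamma_{ik}z^kp^{i-k}$. We have just seen that $S_M$ fixes each
$z^kp^{i-k}$ modulo $O(1/z)$. Therefore
$e_{N+i}=p^{N+i}+q\sum_{k=0}^i\gamma_{ik}z^kp^{i-k}$.
\end{proof}

\subsection{The degree estimate}

\begin{definition}
Let $\cF_k\subset\CC[[q]]$ be the space of polynomials in $w$ of degree at most
$(N+1)k$. A series $\sum_{k\ge0} a_kz^k$ is \emph{tame} if $a_k\in\cF_k$ for all
$k$. A vector or matrix is tame if its entries in the frame \eqref{frame} are.
\end{definition}

We have $\cF_0=\CC$ and $\cF_k\cF_l\subset\cF_{k+l}$, so tame series form a ring.
Since $X=1-w^N$, we also have $w^k\,\CC[X]_k\subset\cF_k$.

\begin{lemma}\label{points}
For all $j\ge0$, the vector $w^j\nabla^j\Phi|_\xi$ is tame, and its value at
$z=0$ is $\xi^j\ve_\xi$.
\end{lemma}

\begin{proof}
Write $\Phi|_\xi=\sigma\,\ve_\xi$ with $\sigma=\sum_k\sigma_kz^k$. Let
$\theta=w\frac{d}{dw}$, so that $D=-\frac XN\theta$. Then
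\[
w^j\nabla^j\Phi|_\xi=(\Pi_j\sigma)\,\ve_\xi,\qquad
\Pi_0=1,\quad
\Pi_{j+1}=\Bigl(\xi-\frac{zwX}{N}\Bigl(\theta+\frac{N+3}2-j\Bigr)\Bigr)\Pi_j .
\]
Each $\Pi_j$ preserves tame series and equals $\xi^j$ at $z=0$. So it suffices to
show that $\sigma$ is tame and $\sigma_0=1$.

Multiplying the second equation of \eqref{PF} by $w^4$ gives
\[
\Bigl(\Pi_{N+4}+\Pi_4+X\sum_{i=1}^4s_i(wz)^i\,\Pi_{4-i}\Bigr)\sigma=0 .
\]
Write this operator as $\sum_lz^lL_l$. As $\xi^N=-1$, we get $L_0=0$ and
\[
L_1=\xi^3wX\Bigl(\frac1N\sum_{j=4}^{N+3}\Bigl(\theta+\frac{N+3}2-j\Bigr)+2\Bigr)
=\xi^3wX\theta .
\]
Thus $\sigma_0$ is constant. It equals $1$, because $\sigma=\Delta_\xi$ at $q=0$.

In the operator, each $z$ comes with a factor $w$ or $wX$, and each term
involving $z$ has $X$ as a left factor. Hence
$L_l\cF_k\subset\cF_{k+l}\cap w^2X\,\CC[w]$ for $l\ge2$. Suppose that
$\sigma_i\in\cF_i$ for $i<k$. The equation
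\[
\xi^3wX\,\theta\sigma_k=-\sum_{l=2}^{k+1}L_l\,\sigma_{k+1-l}
\]
shows that $\theta\sigma_k$ lies in $\cF_k$ and is divisible by $w$. So
$\sigma_k\in\cF_k$, whatever the constant of integration.
\end{proof}

The next lemma is the place where the propagators enter.

\begin{lemma}\label{quintic}
For all $j\ge0$, the vector $w^j(R^{\cG*})^{-1}\nabla^j\vp_0$ is tame, and its
value at $z=0$ is $\ve_j$.
\end{lemma}

\begin{proof}
Put $u_j=\nabla^j\vp_0$. We have $\nabla\vp_a=\vp_{a+1}+z\alpha_a\vp_a$, where
\[
(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(B,\ A+B,\ -X-A-B,\ -X-B).
\]
So $u_j=\vp_j$ at $z=0$, which gives the second claim. Moreover
\begin{align*}
u_1&=\vp_1+zB\vp_0,\\
u_2&=\vp_2+z\cE_1\vp_1+z^2B_2\vp_0,\\
u_3&=\vp_3+z(B-X)\vp_2+z^2\beta\vp_1+z^3B_3\vp_0
\end{align*}
for some series $\beta$. The $\vp_2$-component of $\cL(\nabla)\vp_0=0$ is
\[
\beta+D(B-X)+(B-X)\alpha_2+2X(B-X)+\tfrac75X=0,
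\]
whence $\beta=\cE_2-X\cE_1-\frac25X$.

Let $K(z)=R^{0*}(z)=R^0(-z)^{-1}$. From
$(R^0)^{-1}=(1-Br_0)(1-\sum_{i=1}^3\cE_ir_i)$ and \eqref{cE} we find
$K\vp_a=u_a$ for $a\le2$, and
\begin{equation}\label{K}
K\vp_3=\vp_3+zB\vp_2+z^2\cE_2\vp_1+z^3(B\cE_2-\cE_3)\vp_0
=u_3+zXu_2+\tfrac25z^2Xu_1 .
\end{equation}
Put $M_j=\sum_{a=0}^3z^{j-a}\,\QQ[X]_{j-a}\,\vp_a$. By \eqref{K},
\[
KM_j=\sum_{a=0}^3z^{j-a}\,\QQ[X]_{j-a}\,u_a .
\]
Now $DX=X-X^2$, and $u_4=-X\sum_is_iz^iu_{4-i}$ by \eqref{PF}. Hence
$\nabla(KM_j)\subset KM_{j+1}$, and so $u_j\in KM_j$ for all $j$.

The degree conditions on the gauge say that each $c_ir_i$ preserves $M_j$.
Therefore $(R^{\cG*})^{-1}u_j=C(-z)K^{-1}u_j$ lies in $M_j$. Finally, the
elements of $w^jM_j=\sum_a(wz)^{j-a}\,\QQ[X]_{j-a}\,\ve_a$ are tame.
\end{proof}

Extend $R^\cG$ by the identity on the $\ve_\xi$, and define the symplectic series
$U=1+O(z)$ by
\begin{equation}\label{U}
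R_0^{-1}R=U\,R^\cG .
\end{equation}
Put $v_j=\ve_j+\sum_\xi\xi^j\ve_\xi$ for $0\le j\le N+3$. In particular
$v_0=\one$.

\begin{proposition}\label{tame}
We have $w^aR_0^{-1}p^a=v_a$ for $0\le a\le3$. Modulo $z^{N-3}$, the matrix
$U^{-1}$ is tame and $(U^{-1}\one)|_Q\equiv\ve_0$.
\end{proposition}

\begin{proof}
Let $x_j=p^j$ for $j<N$, and $x_{N+i}=p^{N+i}+\gamma_{i0}qp^i$. Put
$\Psi_j=w^j(R^{\cG*})^{-1}\nabla^j\Phi$. By the three lemmas above, $\Psi_j$ is
tame modulo $z^{N-3}$ and equals $v_j$ at $z=0$. The adjoint of \eqref{U} is
$U^*R_0^{-1}=(R^{\cG*})^{-1}R^*$. So Lemma~\ref{columns} and $qw^N=-5^{-5}X$ give
\[
U^*\bigl(w^jR_0^{-1}x_j\bigr)=
\begin{cases}
\Psi_j&\text{if }j<N,\\
\Psi_j+5^{-5}X\sum_{k=1}^i\gamma_{ik}(wz)^k\,\Psi_{i-k}&\text{if }j=N+i .
\end{cases}
\]
Setting $z=0$ gives $w^jR_0^{-1}x_j=v_j$. Since $X(wz)^k$ is tame for $k\ge1$,
every $U^*v_j$ is tame modulo $z^{N-3}$. By the Vandermonde determinant, the
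$v_j$ are a basis of the $\CC$-span of the frame \eqref{frame}. Hence
$U(z)^{-1}=U^*(-z)$ is tame modulo $z^{N-3}$. Finally
$(U^*\one)|_Q=\Psi_0|_Q\equiv(R^{\cG*})^{-1}\vp_0=\vp_0$.
\end{proof}

\section{From the $[0,1]$-theory to the $A$-model rule}\label{s:A}

\begin{proposition}\label{weak}
Fix $d_0\ge0$, and let $N$ be a sufficiently large prime. If $3g-3+n\le d_0$ and
$d=3g-3+n-|\bb|\ge0$, then $w^df^{\bA}_{g;\ba,\bb}\in\cF_d$.
\end{proposition}

\begin{proof}
Take $N>d_0+3$ so large that Theorem~\ref{nmsp} holds for the finitely many
$(g,n)$ in question. We use induction on $d$. By Lemma~\ref{graded} we may assume
$|\ba|+|\bb|=n$, so that $d=3g-3+|\ba|$.

Let $\Theta=R^\cG.\Omega^\loc$. It is the direct sum of the $\omega^\xi$ and of
the quintic part $w^{3g-3}(R^\cG.\Omega^Q)_{g,n}$. The correlator of the quintic
part with insertions $\ve_{a_i}\psi^{b_i}$ is exactly
$w^df^{\bA}_{g;\ba,\bb}$. Theorem~\ref{nmsp}(1), the factorization \eqref{U} and
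Proposition~\ref{tame} give
\begin{equation}\label{key}
w^d(5Y)^{g-1}\langle p^{a_1}\psi^{b_1},\dots,p^{a_n}\psi^{b_n}\rangle^{[0,1]}_g
=\langle v_{a_1}\psi^{b_1},\dots,v_{a_n}\psi^{b_n}\rangle_g^{U.\Theta}.
\end{equation}

\emph{The left side lies in $\cF_d$.} Since $d<N$, Theorem~\ref{nmsp}(2) shows
that the correlator is a polynomial in $q$ of degree at most $g-1$. If $g=0$ it
vanishes. If $g\ge1$, its product with $Y^{g-1}$ lies in $\CC[X]_{g-1}$, and
$g-1\le d$.

\emph{The right side.} Expand the graph sum in the frame \eqref{frame} and in
powers of the $\psi$-classes. Each term is a rational number times a product of
factors of four kinds, and we give each factor an \emph{order}:
\begin{itemize}
\item at a leg, an entry of the $z^k$-coefficient of $U^{-1}v_{a_i}$, of order
$k$;
\item at an edge, an entry of the $z^kz'^{\,l}$-coefficient of $V_U$, of order
$k+l+1$;
\item at a tail, an entry of the $z^{k+1}$-coefficient of $T_U$, of order $k$;
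\item at a vertex, a correlator of one summand of $\Theta$. Its order is the
dimension of its moduli space of curves, tails included, minus its total power of
$\psi$.
\end{itemize}
Each edge lowers the total dimension by one, and each tail raises it by one.
Hence the orders add up to $d$. A vertex factor of negative order is zero. So in
a nonzero term all orders lie between $0$ and $d$, and $d<N-3$.

By Proposition~\ref{tame}, a leg, edge or tail factor of order $e$ lies in
$\cF_e$. For edges we use that $\eta^\loc$ is constant: the part of degree $e$ of
the numerator of $V_U$ has coefficients in $\cF_e$, and so has its quotient by
$z+z'$. The same proposition shows that no tail is attached to a quintic vertex.
In particular the quintic vertices satisfy $3g_v-3+n_v\le d_0$.

A vertex factor of $\omega^\xi$ is a constant. A quintic vertex factor of order
$e<d$ lies in $\cF_e$ by induction. So every term lies in $\cF_d$, except
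possibly those with a quintic vertex of order $d$. Such a term has no edges, and
all its legs have order $0$. As $v_a|_Q=\ve_a$, the only such term is
$w^df^{\bA}_{g;\ba,\bb}$. By \eqref{key} it lies in $\cF_d$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $f=f^{\bA}_{g;\ba,\bb}$ and $d=3g-3+n-|\bb|$. If $d<0$ then $f=0$. Otherwise
Proposition~\ref{weak} says that, for every large prime $N$, the series $f$ is a
linear combination of the powers $Y^s$ with
\[
s\in\tfrac1N\mathbb Z,\qquad -\tfrac dN\le s\le d .
\]
The series $Y^s$, $s\in\QQ$, are linearly independent, since they are
eigenvectors of $X^{-1}D$ with distinct eigenvalues. The definition of $f$ does
not involve $N$. Taking two different large primes, both greater than $d$, we see
that only integers $s$ with $0\le s\le d$ occur. Thus $f\in\CC[X]_d$. Its
coefficients are rational because $f\in\QQ[[q]]=\QQ[[X]]$.
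\end{proof}

\section{From the $A$-model rule to BCOV's rule}\label{s:B}

\subsection{Restriction to a plane}

Let $\Omega$ be a graded CohFT. For $\mathbf t=\sum_{a,b}t_{ab}\vp_a\psi^b$ put
\[
Z_\Omega=\exp\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}
\langle\mathbf t,\dots,\mathbf t\rangle^\Omega_g ,
\]
with $n$ insertions in each correlator. Give $\hbar$ degree $2$ and each $t_{ab}$
degree $1$. Then $\log Z_\Omega$ has only terms of positive degree, finitely many
in each degree. All exponentials below are taken degree by degree.

Write $\partial_{ab}=\partial/\partial t_{ab}$, $x=t_{10}$ and $y=t_{01}$. A bar
denotes restriction to the plane on which all other $t_{ab}$ vanish. Define
\[
\rho(\Omega)=(1-y)\,\overline{Z_\Omega},
\]
and introduce the operators
\[
\ell_0=-x\partial_y,\qquad \ell_1=\tfrac\hbar2\partial_x^2,\qquad
\ell_2=\hbar\,\partial_x\partial_y,\qquad \ell_3=\tfrac\hbar2\partial_y^2 .
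\]

\begin{proposition}\label{intertwine}
For $0\le i\le3$ and $s\in\QQ[[q]]$, we have
$\rho(e^{sr_i}.\Omega)=e^{s\ell_i}\rho(\Omega)$.
\end{proposition}

\begin{proof}
Both sides are polynomial in $s$ in each degree, so we may treat $s$ as a
variable. Put $Z=Z_{e^{sr_i}.\Omega}$ and $\rho=(1-y)\overline Z$. We must show
that $\partial_s\rho=\ell_i\rho$.

By the group law, $\partial_sZ$ is given by the first order part of the graph
sum. There are no tails. Either $-r_i$ acts on one leg, or there is one edge,
carrying
\[
\bigl(r_i(z)\otimes1+1\otimes r_i(z')\bigr)\eta^{-1}/(z+z').
\]
By \eqref{ri}, for $i=0,1,2,3$ this bivector is, respectively,
\begin{gather*}
\vp_0\otimes\vp_2+\vp_2\otimes\vp_0,\qquad \vp_1\otimes\vp_1,\\
(z-z')(\vp_0\otimes\vp_1-\vp_1\otimes\vp_0),\qquad
-(z^2-zz'+z'^{\,2})\,\vp_0\otimes\vp_0 .
\end{gather*}
On the plane, $r_0\mathbf t=x\vp_0\psi$, and $r_i\mathbf t=0$ for $i\ge1$.
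Therefore
\begin{equation}\label{flow}
\partial_s\overline Z=\ell_i\overline Z+
\begin{cases}
\hbar\,\overline{\partial_{20}\partial_{00}Z}&(i=0),\\
0&(i=1),\\
-\hbar\,\overline{\partial_{11}\partial_{00}Z}&(i=2),\\
-\hbar\,\overline{\partial_{02}\partial_{00}Z}&(i=3).
\end{cases}
\end{equation}

The CohFT $e^{sr_i}.\Omega$ has the flat unit $\vp_0$, and
$\langle\vp_0\rangle_1=0$ by Lemma~\ref{graded}. So $Z$ satisfies the string
equation
\[
\partial_{00}Z=\sum_{a,b}t_{a,b+1}\partial_{ab}Z
+\hbar^{-1}(t_{00}t_{30}+t_{10}t_{20})Z .
\]
Differentiate it by $t_{20}$, $t_{11}$ or $t_{02}$, and restrict to the plane:
\[
(1-y)\overline{\partial_{20}\partial_{00}Z}=\frac x\hbar\overline Z,\qquad
(1-y)\overline{\partial_{11}\partial_{00}Z}=\partial_x\overline Z,\qquad
(1-y)\overline{\partial_{02}\partial_{00}Z}=\partial_y\overline Z .
\]
On the other hand, the commutators $[\ell_i,1-y]$ for $i=0,1,2,3$ are $x$, $0$,
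$-\hbar\partial_x$ and $-\hbar\partial_y$. Multiplying \eqref{flow} by $1-y$ thus
gives
\[
\partial_s\rho=(1-y)\ell_i\overline Z+[\ell_i,1-y]\,\overline Z=\ell_i\rho .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thmAB}}

Let
\[
P=\sum_{g,m,n}\hbar^{g-1}\frac{x^my^n}{m!\,n!}P_{g,m,n},
\]
and form $f^{\bA}$ and $f^{\bB}$ from $f^{\bA}_{g,m,n}$ and $f^{\bB}_{g,m,n}$ in
the same way.

Consider the genus $g$ correlator of $\Omega^Q$ with $m$ insertions $\vp_1$ and
$n$ insertions $\vp_0\psi$. If $2g-2+m>0$, it equals $P_{g,m,n}$ by the divisor
and dilaton equations. If $g=0$ and $m\le2$, it vanishes because
$n>\dim\Mbar_{0,m+n}$. If $(g,m)=(1,0)$, it equals $(n-1)!\,\chi/24$. Since
$\log(1-y)=-\sum_{n\ge1}(n-1)!\,y^n/n!$, we conclude that $\rho(\Omega^Q)=e^P$.

Apply Proposition~\ref{intertwine} to the factors of \eqref{RG} in turn:
\begin{equation}\label{first}
(1-y)\,e^{f^{\bA}}=\rho(R^\cG.\Omega^Q)
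=e^{c_0\ell_0}\,e^{\sum_{i=1}^3(\cE_i+c_i)\ell_i}\,e^{B\ell_0}\,e^P .
\end{equation}
The operator $e^{B\ell_0}$ is the substitution $y\mapsto y-Bx$. Moving it to the
left replaces $\partial_x$ by $\partial_x-B\partial_y$. So it replaces $\ell_1$
by $\ell_1-B\ell_2+B^2\ell_3$ and $\ell_2$ by $\ell_2-2B\ell_3$. With
$\cE_i'=\cE_i+c_i$, the definitions \eqref{prop} and \eqref{cE} give
\[
\cE_1'=E_{\vp\vp},\qquad \cE_2'-B\cE_1'=E_{\vp\psi},\qquad
\cE_3'-2B\cE_2'+B^2\cE_1'=E_{\psi\psi}.
\]
Hence
\begin{equation}\label{second}
(1-y)\,e^{f^{\bA}}
=e^{E_\psi\ell_0}\,e^{E_{\vp\vp}\ell_1+E_{\vp\psi}\ell_2+E_{\psi\psi}\ell_3}\,e^P .
\end{equation}
By Wick's theorem the right side is $e^{f^{\bB}}$. Indeed, the middle factor
joins the vertices $P_{g,m,n}$ by the edges of \S\ref{s:rule}, and the first
factor puts $x(\vp-E_\psi\psi)+y\psi$ on the legs. Thus
$f^{\bA}=f^{\bB}-\log(1-y)$. This proves Theorem~\ref{thmAB}, and with it
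Theorem~\ref{thmB} and the Main Theorem. \qed

\section{The Yamaguchi--Yau equations and an example}\label{s:YY}

As in \cite{CGL}, the predictions of \cite{YY} follow by inverting the Feynman
rule. Take the zero gauge. By \eqref{first} and \eqref{second},
\[
e^P=e^{-B\ell_0}\,e^{-\sum_{i=1}^3\cE_i\ell_i}\,e^{f^{\bB}}
=e^{-E_{\vp\vp}\ell_1-E_{\vp\psi}\ell_2-E_{\psi\psi}\ell_3}\,
e^{-B\ell_0}\,e^{f^{\bB}} .
\]
The coefficients of $f^{\bB}$ are polynomials in $X$. So the two formulas express
each $P_{g,m}$ as one and the same polynomial in $A,B,B_2,B_3,X$. Setting $x=y=0$
in the first gives the reduction of generators
\[
P_{g,0}\in\QQ[\cE_1,\cE_2,\cE_3,X]\qquad(g\ge2).
\]
In the second, $A$ occurs only in $E_{\vp\vp}$. Hence
$-\partial_Ae^P=\ell_1e^P$, and setting $x=y=0$ gives
\[
-\partial_AP_{g,0}=\tfrac12P_{g-1,2}+\tfrac12\sum_{h=1}^{g-1}P_{h,1}P_{g-h,1}
\qquad(g\ge2).
\]

\begin{example}
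For $(g,m,n)=(1,1,0)$ and the zero gauge, Theorem~\ref{thmB} says that
\[
f^{\bB}_{1,1,0}=P_{1,1}+\tfrac{28}3B+\tfrac12(A+2B)
\]
has degree at most one in $X$. From $I_0=1+120q+\cdots$, $I_{11}=1+770q+\cdots$
and $N_{1,1}=\frac{2875}{12}$, its expansion begins
$-\frac{25}{12}+\frac{3125}{12}q$. Therefore
\[
P_{1,1}=-\tfrac12A-\tfrac{31}3B-\tfrac1{12}X-\tfrac{25}{12},
\]
which is the genus one mirror formula proved by Zinger \cite{Zi}.
\end{example}

\end{document}
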